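\documentclass{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title[The basis constant of $H^p$]{The basis constant of $H^p$ exceeds $1$ unless $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We prove that for $0<p<\infty$ and $p\neq2$, the identity operator on $H^p$ is not a strong limit of finite rank projections of norm close to $1$. In particular, the constants of the Schauder bases of $H^p$ are bounded away from $1$. For the disc algebra we obtain the lower bound $4/3$.
\end{abstract}

\subjclass{Primary 30H10. Secondary 46B15, 46B28, 47B38.}

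\maketitle

\section{Introduction}
For a separable complex Banach or $p$-Banach space $X$, set
\[\pi(X) \coloneqq \inf \sup_{n\geq1} \|Q_n\|,\]
where the infimum is taken over all sequences of finite rank projections $Q_n$ that tend strongly to the identity. The partial sum operators of a Schauder basis, or of a finite-dimensional decomposition, form such a sequence. Hence $\pi(X)$ is a lower bound for the basis constant of $X$, which is the infimum of the constants of its bases. Our main result concerns the Hardy spaces $H^p$ of the unit disc $\D$.

\begin{theorem} \label{thm:main}
	Let $0<p<\infty$ and $p\neq2$. Then
	\[\pi(H^p)>1.\]
	More precisely, for every $\delta>0$ there is an $\varepsilon>0$ with the following property. If $P$ is a finite rank projection on $H^p$ with $P1=1$ and $\|P\|\leq 1+\varepsilon$, then
	\begin{equation} \label{eq:main}
		\|Pf-f(0)\|_p \leq \delta \|f\|_\infty
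	\end{equation}
	for every $f$ in $H^\infty$.
\end{theorem}

The point is that $\varepsilon$ does not depend on the rank of $P$. For instance, no finite-dimensional subspace that contains $1$ and $z$ is almost contractively complemented in $H^p$.

Let us recall what is known. Evaluation at the origin is a contractive projection, and the complementary projection has the same norm as the backward shift $Bf=(f-f(0))/z$. Brevig and Seip \cite{BS} found this norm to be $2/\sqrt3$ on $H^1$; see \cite{ABL} for other exponents. Wojtaszczyk \cite{W1979} studied the contractive finite rank projections on the disc algebra $A(\D)$, showing that this space has no monotone basis. He conjectured that every nonzero contractive finite rank projection on $H^p$ has rank one when $1\leq p<\infty$ and $p\neq2$. This was proved by Lancien, Randrianantoanina, and Ricard \cite{LRR}, who deduced that no basis of $H^p$ has constant exactly $1$. The contractive idempotent Fourier multipliers were determined in \cite{BOCS}, and Fu, Guo, and Li \cite{FGL1} have since described all contractive projections on these spaces (see \cite{FGL2} for results when $p<1$).

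These theorems do not extend to projections of norm close to $1$. Indeed, let $p\geq1$ and let $a_1=0,a_2,\ldots,a_N$ be points in $\D$ that are far apart in the hyperbolic metric. The unit vectors $k_j(z)=(1-|a_j|^2)^{1/p}(1-\overline{a_j}z)^{-2/p}$ are almost disjointly supported on the unit circle $\T$. A small perturbation of
\[f\mapsto\sum_{j=1}^N (1-|a_j|^2)^{1/p}f(a_j)k_j\]
is therefore an almost contractive projection of rank $N$ that fixes the constants. This example also shows that $\|f\|_\infty$ cannot be replaced by $\|f\|_p$ in \eqref{eq:main}.

The first Banach space with basis constant greater than $1$ was constructed by Enflo \cite{Enflo}. Theorem~\ref{thm:main} shows that his phenomenon occurs in classical spaces that are otherwise very well behaved. For $1<p<\infty$, the space $H^p$ has the metric approximation property and is isomorphic to $L^p$ \cite{Boas}, which has a monotone basis. Applying the Hollenbeck--Verbitsky theorem \cite{HV} to the Taylor partial sums, we get $1<\pi(H^p)\leq 1/\sin(\pi/p)$ in this range when $p\neq2$. Bases exist also in $H^p$ for $p\leq1$ \cite{W1984} and in the disc algebra \cite{Boc}. For the latter space, a separate and much simpler argument gives an explicit bound.

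\begin{theorem} \label{thm:disc}
	We have $\pi(A(\D))\geq 4/3$.
\end{theorem}

In several variables there are contractive projections of arbitrarily large finite rank, such as those onto the homogeneous polynomials of a given degree. The obstruction nevertheless persists.

\begin{theorem} \label{thm:poly}
	If $1\leq p<\infty$ and $p\neq2$, then $\pi(H^p(\D^d))>1$ for every positive integer $d$.
\end{theorem}

To prove Theorem~\ref{thm:main}, we first show that an almost contractive projection fixing the constants behaves like a conditional expectation that commutes with harmonic conjugation. If its rank is finite, then the sets that it almost preserves cannot be arbitrarily small. We select the smallest such sets and use the conjugate function to cut them in half. The idea of selecting smallest almost invariant sets and improving them by means of the operator itself is taken from Kun's work on sofic approximations \cite{Kun}.

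Since we argue by compactness, we get no numerical value for $\varepsilon$. It would be interesting to have a good lower bound for $\pi(H^1)$, and to know what happens in the ball and in the infinite polydisc.

\section{Proof of Theorem~\ref{thm:main}}
We fix $0<p<\infty$ with $p\neq2$ and a sequence of projections $P_n$ on $H^p$ such that
\[P_n1=1 \qquad\text{and}\qquad \|P_n\|\to1.\]
The functions and sets below will depend on $n$. We usually suppress this index, and all limits are taken as $n\to\infty$ unless otherwise stated. We let $m$ be normalized Lebesgue measure on $\T$ and write $f\sim g$ if $|f-g|\to0$ in measure. A sequence of functions is \emph{tame} if it is bounded in $L^r$ for every finite $r$. For tame sequences, convergence in measure implies convergence in each $L^r$.

We allow our functions to depend on an additional parameter, which ranges over a finite set (depending on $n$) with the uniform probability measure. Then $P$ acts in the variable $z$, the word \emph{analytic} refers to membership in $H^p$ in that variable, and $\int$ includes the average over the parameter. We still have $\int|Pf|^p\leq\|P\|^p\int|f|^p$.

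We will use the standard analytic truncation. For $f$ analytic and $M>0$, let $\Phi$ be the outer function with $|\Phi|=\min(1,M/|f|)$ on $\T$ and $\Phi(0)>0$, and set $f^{[M]}\coloneqq\Phi f$. Then $|f^{[M]}|=\min(|f|,M)$ and
\begin{equation} \label{eq:trunc}
	\int|1-\Phi|^2 \leq 2\int\big(1-\Phi(0)\big) \leq 2\int\log^+\frac{|f|}{M} \leq \frac{2}{pM^p}\int|f|^p.
\end{equation}
If $f$ is tame, then \eqref{eq:trunc} and H\"older's inequality show that $\sup_n\|f-f^{[M]}\|_r\to0$ as $M\to\infty$ for every finite $r$. If $f$ is merely bounded in $L^p$ and $M_n\to\infty$, then $f^{[M_n]}\sim f$.

\subsection{Conditional expectations}
Our first lemma is an asymptotic counterpart of the extension theorems for contractive projections in \cite{FGL1,FGL2}. The Fourier transform argument in its proof is familiar from the equimeasurability theorem of Plotkin and Rudin (see \cite{Rudin}). Recall that countably many sequences, each bounded in $L^p$, converge jointly in law along some subsequence.

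\begin{lemma} \label{lem:law}
	Let $f_1,f_2,\ldots$ be finitely or countably many tame analytic sequences. If $(f_j,Pf_j)_{j\geq1}$ converges in law to $(a_j,x_j)_{j\geq1}$ along a subsequence, then
	\[x_j=\Ex[a_j\mid x_1,x_2,\ldots]\]
	for every $j$.
\end{lemma}

\begin{proof}
	We set $J(w)\coloneqq|w|^{p-2}\overline{w}$ and $b\coloneqq a_j-x_j$. Let $g$ be a finite linear combination of the sequences $f_k$, and let $x$ be the corresponding combination of the variables $x_k$. We begin by showing that $b$ is integrable and that
	\begin{equation} \label{eq:conv}
		\Ex\big[b\,(J\ast\psi)(x)\big]=0
	\end{equation}
	for every Schwartz function $\psi$ on $\mathbb{C}$ such that $J\ast\psi$ is bounded.

	Suppose first that $p<2$. The function
	\[V(w)\coloneqq\int_0^{2\pi}|e^{i\theta}+w|^p\,\frac{d\theta}{2\pi}-1\]
	increases with $|w|$, and it is asymptotic to $p^2|w|^2/4$ at the origin and to $|w|^p$ at infinity. It is therefore comparable to $\min(|w|^2,|w|^p)$. Applying $P$ to $e^{i\theta}+f/R$, we get
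	\[1+\int V(Pf/R)\leq\|P\|^p\left(1+\int V(f/R)\right).\]
	Consequently, the condition
	\begin{equation} \label{eq:adm}
		\sup_{R\geq1}\,\limsup_{n\to\infty}\int\min\big(|f|^2,R^{2-p}|f|^p\big)<\infty,
	\end{equation}
	which holds for tame sequences, passes from $f$ to $Pf$. It implies that $|f|^p$ is uniformly integrable and that the limit in law is square integrable. Since $P$ maps $Pg+t(f_j-Pf_j)-c$ to $Pg-c$, we obtain in the limit that
	\[\Ex|x-c|^p\leq\Ex|x+tb-c|^p\]
	for all complex numbers $c$ and $t$. We integrate this against a nonnegative, continuous, and rapidly decreasing function $\psi(c)$. The result is $\Ex\, U(x)\leq\Ex\, U(x+tb)$, where $U=|\cdot|^p\ast\psi$ is continuously differentiable and $\partial U(w)=\frac p2(J\ast\psi)(w)=O(1+|w|)$. Differentiation at $t=0$ gives \eqref{eq:conv} for such $\psi$, and hence by linearity for all Schwartz functions.

	Suppose next that $p>2$. Let $y$ and $h$ be sequences in the range and in the kernel of $P$, respectively, both bounded in $L^p$. For $|t|\leq1$, Taylor's formula gives
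	\[\|P\|^{-p}\int|y|^p\leq\int|y+th|^p\leq\int|y|^p+p\mre\left(t\int hJ(y)\right)+K|t|^2,\]
	with $K$ independent of $n$ and $t$. It follows that
	\begin{equation} \label{eq:birk}
		\int hJ(y)\to0.
	\end{equation}
	We take $h=f_j-Pf_j$ and $y=Pg-c$, and integrate against $\psi(c)$. By dominated convergence, $\int h\,(J\ast\psi)(Pg)\to0$. This yields \eqref{eq:conv}, because $h$ is uniformly integrable.

	If $p$ is not an even integer, then the Fourier transform of $J$ agrees away from the origin with a nonzero multiple of $\overline{\xi}|\xi|^{-p-2}$. Every function whose Fourier transform lies in $C_c^\infty(\mathbb{C}\setminus\{0\})$ is thus of the form $J\ast\psi$. By \eqref{eq:conv}, the continuous function $\xi\mapsto\Ex[b\,e^{i\mre(\xi x)}]$ vanishes identically. Since $x$ is an arbitrary linear combination of the variables $x_k$, this proves the lemma for such $p$.

	It remains to treat $p=2k$, where $k\geq2$ is an integer. Now $J(y+c)=(y+c)^{k-1}(\overline{y}+\overline{c})^k$. Comparing coefficients of $c$ and $\overline c$ in \eqref{eq:birk} and polarizing, we find that
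	\begin{equation} \label{eq:cubic}
		\int h\overline{y}\to0,\qquad \int h\,\overline{y}\,\overline{y'}\to0,\qquad\text{and}\qquad \int hy\,\overline{y'}\to0,
	\end{equation}
	whenever $h$ is in the kernel of $P$, $y$ and $y'$ are in its range, and all three are bounded in $L^p$. We claim that
	\begin{equation} \label{eq:module}
		P(fy)\sim yPf
	\end{equation}
	for such $y$ and every uniformly bounded analytic sequence $f$. To see this, set $w\coloneqq P(fy)-yPf$, and let $s$ be the Riesz projection of $\sgn w$, which is bounded in $L^p$. Since $w$ is in $H^2$, we have
	\[\int|w|=\int w\overline{s}=\int w\,\overline{(s-Ps)}+\int\big(P(fy)-fy\big)\overline{Ps}+\int(f-Pf)\,y\,\overline{Ps}.\]
	Each of the last three integrals tends to $0$ by \eqref{eq:cubic}, so \eqref{eq:module} holds.

	Assume for the moment that each sequence $f_j$ is uniformly bounded. Iterating \eqref{eq:module}, we get
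	\[Pf_{j_1}\cdots Pf_{j_l}\sim P\big(f_{j_1}P(f_{j_2}\cdots Pf_{j_l})\big).\]
	The right-hand side is in the range of $P$ and has norm at most $\|P\|^l\prod_i\|f_{j_i}\|_\infty$. Taking all the indices equal and using Fatou's lemma, we see that $\|x_j\|_{lp}\leq\sup_n\|f_j\|_\infty$ for every $l$, so $x_j$ is bounded. The integrand in the third relation of \eqref{eq:cubic} is bounded in $L^{p/3}$, and $p/3>1$. We may therefore pass to the limit to get $\Ex[b\,q\,\overline{q'}]=0$ for all monomials $q$ and $q'$ in $x_1,x_2,\ldots$. The conclusion now follows from the Stone--Weierstrass theorem.

	In general, we adjoin the sequences $f_j^{[M]}$ for $M=1,2,\ldots$ and pass to a further subsequence along which the enlarged family converges in law. Let $(a_{j,M},x_{j,M})$ be the new limits, and let $\mathcal{G}$ be the $\sigma$-algebra generated by all the $x_{j,M}$. We have shown that $x_{j,M}=\Ex[a_{j,M}\mid\mathcal{G}]$. By Fatou's lemma, $a_{j,M}\to a_j$ and $x_{j,M}\to x_j$ in $L^p$ as $M\to\infty$. Hence $x_j=\Ex[a_j\mid\mathcal{G}]$ for every $j$, which implies the assertion.
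\end{proof}

We will have to handle many sets at once, so we need a vector-valued and real version of Lemma~\ref{lem:law}. A \emph{field} is a sequence of functions $u=(u_1,\ldots,u_N)\colon\T\to\mathbb{R}^N$ whose Euclidean length $|u|$ is tame. Here $N$ may depend on $n$ in any way. We also view $u$ as a scalar function on
\[\Omega\coloneqq\T\times\{1,\ldots,N\},\]
equipped with the product $\mu$ of $m$ and counting measure. Products, compositions $\phi(u)$, and level sets are formed on $\Omega$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. For fields, $u\sim v$ is equivalent to $\|u-v\|\to0$. The product of two fields is a field, and so is the conjugate function $\widetilde{u}$ of a field, by the inequalities of M.~Riesz and Khinchin.

We define, coordinate by coordinate,
\[Tu\coloneqq\mre P(u+i\widetilde{u}).\]
Since $P$ is complex linear and fixes the constants, we have $P(u+i\widetilde u)=Tu+iT\widetilde u$. We say that a field $w$ is \emph{invariant} if $Tw\sim w$, and that a subset of $\Omega$ is invariant if its indicator function is an invariant field.

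\begin{lemma} \label{lem:fields}
	For every field $u$ there is a field $Eu$ with $Eu\sim Tu$. Moreover, the following hold.
	\begin{enumerate}
		\item[(a)] The field $Eu$ is invariant. A field $w$ is invariant if and only if $\langle u-Eu,w\rangle\to0$ for every field $u$.
		\item[(b)] If $v$ and $w$ are invariant, then $vw$ is invariant and $E(wu)\sim wEu$ for every field $u$.
		\item[(c)] If $w$ is invariant, then so is $\widetilde{w}$.
		\item[(d)] If $w$ is invariant and $0<\alpha<\beta$, then there is a number $t$ in $(\alpha,\beta)$ such that $\{w>t\}$ is invariant along a subsequence.
		\item[(e)] If $\sum_j|u_j|\leq1$, then $(|Eu|-1)^+\sim0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We take as our parameter two independent vectors $\gamma$ and $\gamma'$ of $N$ independent random signs, and write $u_\gamma\coloneqq\sum_j\gamma_ju_j$. The sequence $f\coloneqq u_\gamma+i\widetilde{u}_\gamma$ is tame and analytic, and $\mre Pf=(Tu)_\gamma$. Lemma~\ref{lem:law} and Jensen's inequality give
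	\[\limsup_{n\to\infty}\int\min(|Pf|,M)^r\leq\sup_n\int|f|^r\]
	for all $M>0$ and $r\geq1$. Hence $\min(|Pf|,M_n)$ is tame if $M_n\to\infty$ sufficiently slowly. For every $y$ in $\mathbb{R}^N$, we have $|y_\gamma|\geq|y|/2$ with probability at least $3/16$ by the Paley--Zygmund inequality. It follows that $\min(|Tu|,M_n)$ is tame, and we may take
	\[Eu\coloneqq\min(1,M_n/|Tu|)\,Tu.\]

	For fields $u$, $v$, and $w$, we have
	\begin{align*}
		\langle u-Eu,Ev\rangle&=\int(u-Eu)_\gamma\,(Ev)_\gamma\to0,\\
		\langle u-Eu,Ev\,Ew\rangle&=\int(u-Eu)_{\gamma\gamma'}\,(Ev)_\gamma\,(Ew)_{\gamma'}\to0.
	\end{align*}
	Indeed, the integrands are tame, and each of their subsequential limits in law has mean zero by Lemma~\ref{lem:law}.

	The first relation shows that the condition in (a) is necessary. It is also sufficient, since $\|w-Ew\|^2=\langle w-Ew,w\rangle-\langle w-Ew,Ew\rangle$. The two relations now say that $Ev$ and $Ev\,Ew$ are invariant. This proves (a) and the first part of (b). If $w$ is invariant, then so are $y\coloneqq E(wu)-wEu$ and $wy$, whence
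	\[\|y\|^2=\langle E(wu),y\rangle-\langle Eu,wy\rangle=\langle wu,y\rangle-\langle u,wy\rangle+o(1)\to0.\]
	This completes the proof of (b).

	For (c), we set $f\coloneqq w_\gamma+i\widetilde{w}_\gamma$ and $h\coloneqq f-(Pf)^{[M_n]}$, with $M_n$ chosen as above. Then $h$ is tame and analytic, $\mre h\sim0$, and $\mim h\sim y_\gamma$ for $y\coloneqq\widetilde{w}-E\widetilde{w}$. Since $\|\mim h-\mim h(0)\|_2\leq\|\mre h\|_2$, we get $y\sim\int_\T y\,dm$. Fields that are constant on $\T$ are invariant, so $y$ is invariant by (a). Hence $\|y\|^2=\langle\widetilde{w}-E\widetilde{w},y\rangle\to0$.

	For (d), note that by (a) a field is invariant if it can be approximated arbitrarily well by invariant fields in the seminorm $\limsup_n\|\cdot\|$. The bounded continuous functions $\phi$ on $\mathbb{R}$ such that $\phi(w)y$ is invariant for every invariant $y$ thus form a uniformly closed algebra. If $y$ is invariant and $u=y/(1+w^2)$, then (b) gives $y\sim Ey\sim(1+w^2)Eu$, so $u$ is invariant. The algebra therefore contains $1/(1+s^2)$ and $s/(1+s^2)$, and hence all of $C_0(\mathbb{R})$. Taking $y=w$, we see that $\chi(w)$ is invariant whenever $\chi$ is bounded, continuous, and zero near the origin.

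	The distributions of $w$ with respect to $\mu$ have uniformly bounded mass on $[\alpha,\beta]$. We pass to a subsequence along which their restrictions to this interval converge weakly, and choose $t$ in $(\alpha,\beta)$ that is not an atom of the limit. The indicator of $\{w>t\}$ has Euclidean length at most $|w|/t$, so it is a field, and it is approximated in the above sense by fields of the form $\chi(w)$. This proves (d).

	Finally, if $\sum_j|u_j|\leq1$, then $|u_\gamma|\leq1$. Lemma~\ref{lem:law} then gives $\int((Eu)_\gamma^2-1)^+\to0$. By Jensen's inequality in $\gamma$, we get $\int(|Eu|^2-1)^+\to0$, which is (e).
\end{proof}

\subsection{Cutting sets in half}
The next lemma rests on the observation of Stein and Weiss \cite{SW} that the distribution of the conjugate function of an indicator depends only on the measure of the set.

\begin{lemma} \label{lem:half}
	If $A$ is a subset of $\T$ with $m(A)\leq5/8$ and if $0<t\leq1/5$, then
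	\[\frac{m(A)}{4}\leq m\big(A\cap\{\widetilde{1_A}>t\}\big)\leq\frac{m(A)}{2}.\]
\end{lemma}

\begin{proof}
	We may assume that $a\coloneqq m(A)>0$. The analytic function $1_A+i\widetilde{1_A}$ maps $\D$ into the strip $0<\mre w<1$, takes the value $a$ at the origin, and has boundary values on the boundary of the strip. Its distribution on $\T$ is therefore harmonic measure for the strip at $a$. The density of this measure at $1+iy$ is
	\[\frac{\sin\pi a}{2(\cosh\pi y+\cos\pi a)}.\]
	This is an even function of $y$ with integral $a$, and it is bounded by $\frac12\tan\frac{\pi a}{2}\leq\frac65a$ for $a\leq5/8$. The measure in question thus lies between $\frac12a-\frac6{25}a$ and $\frac12a$.
\end{proof}

We now come to the step in which finite rank is used.

\begin{lemma} \label{lem:core}
	Suppose that the range of each $P_n$ is a finite-dimensional space of polynomials. Then $Tu\sim0$ for every real scalar tame sequence $u$ on $\T$ with $\int u\,dm=0$.
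\end{lemma}

\begin{proof}
	We argue by contradiction and pass to subsequences freely. The letters (a)--(e) refer to Lemma~\ref{lem:fields}. We have $\int Eu\,dm\to0$ by (a), so if the assertion fails, then $Eu$ converges in law to a nonzero variable of mean zero. By (d), some level set of $Eu$ is invariant and has measure bounded away from $0$ and $1$. Taking complements where necessary, we obtain invariant subsets $W$ of $\T$ with $m(W)\leq1/2$ and $\inf_nm(W)>0$.

	\emph{Step 1: Selection.} For each $n$, we call a subset $Z$ of $\T$ \emph{good} if
	\[0<m(Z)\leq 1/2\qquad\text{and}\qquad m\big(Z\cap\{T1_Z\leq0.9\}\big)\leq0.01\,m(Z).\]
	For fixed $n$, the operator $P$ is bounded from $H^p$ to $H^\infty$, so $\|T1_Z\|_\infty\to0$ as $m(Z)\to0$. The measures of the good sets thus have a positive lower bound, depending on $n$.

	We choose $S_1,S_2,\ldots$ successively. As long as there are good sets disjoint from $S_1,\ldots,S_{j-1}$, we let $s_j>0$ be the infimum of their measures and let $S_j$ be one of them with
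	\begin{equation} \label{eq:minimal}
		m(S_j)\leq\tfrac32s_j.
	\end{equation}
	The process stops after finitely many steps, say $N$. If $\sum_jm(S_j)$ tended to $0$ along a subsequence, then $W\setminus\bigcup_jS_j$ would be invariant along that subsequence. It would then be good for large $n$, and the process would not have stopped. We may therefore assume that
	\[\sum_{j=1}^Nm(S_j)\to\sigma>0.\]
	From now on we identify a subset $Z$ of $\Omega=\T\times\{1,\ldots,N\}$ with the family $(Z_j)$ of its sections. In particular, $S=(S_j)$ is a subset of $\Omega$ and $1_S$ is a field.

	\emph{Step 2: Improvement.} Set $v\coloneqq E1_S$. By (d), there is a $t$ in $(0.8,0.9)$ such that $A\coloneqq\{v>t\}$ is invariant. The sets $S_j$ are good and disjoint, and $v\sim T1_S$, so
	\begin{equation} \label{eq:SA}
		\mu(S\setminus A)\leq0.01\,\sigma+o(1).
	\end{equation}
	We will remove from $A$ two parts whose $\mu$-measure tends to $0$. This affects neither \eqref{eq:SA} nor the invariance of $A$.

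	At a point of $\T$ that lies in two of the sets $A_j$, we have $|v|^2>1.28$. By (e), these points form a set whose measure tends to $0$, and we delete it from every $A_j$. The deleted part of $A$ has $\mu$-measure tending to $0$ because $1_A$ is a field. The sets $A_j$ are now disjoint.

	Next, let $A'$ consist of the sections $A_j$ for which $m(A_j)>\frac54m(S_j)$. Since $T$ acts on each coordinate separately, $A'$ is invariant. By (a),
	\[t\mu(A')\leq\langle v,1_{A'}\rangle=\langle1_S,1_{A'}\rangle+o(1)\leq0.8\,\mu(A')+o(1),\]
	so $\mu(A')\to0$. After deleting $A'$, we have
	\begin{equation} \label{eq:size}
		m(A_j)\leq\tfrac54m(S_j)\leq\tfrac58
	\end{equation}
	for every $j$.

	\emph{Step 3: Cutting.} By (b), (c), and (d), there is a $t'$ in $(0.1,0.2)$ such that
	\[C\coloneqq A\cap\{\widetilde{1_A}>t'\}\]
	is invariant. Lemma~\ref{lem:half}, together with \eqref{eq:SA} and \eqref{eq:size}, gives
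	\begin{equation} \label{eq:C}
		m(C_j)\leq\tfrac58m(S_j)\quad\text{for every } j,\qquad\text{and}\qquad\mu(C)\geq0.24\,\sigma-o(1).
	\end{equation}

	\emph{Step 4: Trimming.} The set $C_j$ does not yet compete with $S_j$, since it may meet the sets chosen before $S_j$. We therefore set $D_j\coloneqq C_j\setminus\bigcup_{i\neq j}S_i$. For fixed $i$, the sets $C_j\cap S_i$ with $j\neq i$ are disjoint subsets of $S_i\setminus A_i$. Thus \eqref{eq:SA} yields
	\begin{equation} \label{eq:CD}
		\mu(C\setminus D)\leq0.01\,\sigma+o(1).
	\end{equation}
	Set $w\coloneqq E1_D$, and choose $t''$ in $(0.9,0.95)$ such that $G\coloneqq C\cap\{w>t''\}$ is invariant. Then $C\setminus G$ is also invariant, and (a) gives
	\[\mu(C\setminus G)-\mu(C\setminus D)\leq\langle1_D,1_{C\setminus G}\rangle=\langle w,1_{C\setminus G}\rangle+o(1)\leq0.95\,\mu(C\setminus G)+o(1).\]
	By \eqref{eq:CD}, we get $\mu(C\setminus G)\leq0.2\,\sigma+o(1)$. Setting $F\coloneqq D\cap G$ and using \eqref{eq:C} and \eqref{eq:CD}, we conclude that
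	\begin{equation} \label{eq:F}
		\sum_{j=1}^Nm(F_j)\geq0.03\,\sigma-o(1).
	\end{equation}
	On the other hand, (b) gives $T1_F\sim E(1_G1_D)\sim1_Gw$, and $1_Gw>t''>0.9$ on $F$. Since the sets $F_j$ are disjoint, it follows that
	\[\sum_{j=1}^Nm\big(F_j\cap\{T1_{F_j}\leq0.9\}\big)\to0.\]
	Comparing this with \eqref{eq:F}, we see that some $F_j$ is good when $n$ is large. This set is disjoint from $S_1,\ldots,S_{j-1}$, so \eqref{eq:C} and \eqref{eq:minimal} lead to the contradiction
	\[s_j\leq m(F_j)\leq\tfrac58m(S_j)\leq\tfrac{15}{16}s_j. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If the second assertion fails for some $\delta>0$, then there are finite rank projections $P_n$ with $P_n1=1$ and $\|P_n\|\to1$, and functions $g_n=f_n-f_n(0)$ with $\|g_n\|_\infty\leq2$, such that
	\begin{equation} \label{eq:contra}
		\liminf_{n\to\infty}\|P_ng_n\|_p\geq\delta.
	\end{equation}
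	We may assume that the ranges consist of polynomials. Indeed, write $P_nf=\sum_k\ell_k(f)e_k$, where $e_0=1,e_1,e_2,\ldots$ is a basis of the range, and set $Uf\coloneqq f+\sum_{k\geq1}\ell_k(f)(q_k-e_k)$. If the polynomials $q_k$ are close enough to $e_k$, then $UP_nU^{-1}$ is a projection onto the span of $1,q_1,q_2,\ldots$ whose distance to $P_n$ is at most $1/n$.

	Since $Pg=T(\mre g)+iT(\mim g)$, Lemma~\ref{lem:core} shows that $Pg\sim0$. If $p<2$, then $|Pg|^p$ is uniformly integrable because $Pg$ satisfies \eqref{eq:adm}, so $\|Pg\|_p\to0$. If $p>2$, then \eqref{eq:birk} gives
	\[\|Pg\|_p^p=\int gJ(Pg)+o(1),\]
	and the last integral is at most $2\int|Pg|^{p-1}$ in modulus. This tends to $0$, since $Pg\sim0$ and $Pg$ is bounded in $L^p$. In both cases we have contradicted \eqref{eq:contra}.

	To prove the first assertion, let $Q_n$ be finite rank projections that tend strongly to the identity $I$, and let $\Pi$ be a fixed bounded finite rank projection. The operators $U_n\coloneqq I+(Q_n-I)\Pi$ tend to $I$ in norm. For large $n$, the finite rank projections
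	\begin{equation} \label{eq:perturb}
		P_n\coloneqq U_n^{-1}Q_nU_n
	\end{equation}
	fix the range of $\Pi$, and $\|P_n\|\leq(1+o(1))\|Q_n\|$. We choose $\Pi$ with range spanned by $1$ and $z$. Then \eqref{eq:main} fails for $P=P_n$, $f(z)=z$, and $\delta=1/2$. Hence $\sup_n\|Q_n\|\geq1+\varepsilon$, where $\varepsilon$ corresponds to this $\delta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:disc} and~\ref{thm:poly}}
For the disc algebra, we combine a peak function argument of Korovkin type with the dimension count behind Halmos's observation \cite{Halmos} that the shift is not quasitriangular.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
	In view of \eqref{eq:perturb}, it suffices to show that
	\begin{equation} \label{eq:discbound}
		\|P\|\geq\frac{4}{3+4/\sqrt{N}}
	\end{equation}
	for every finite rank projection $P$ on $A(\D)$ that fixes the polynomials of degree at most $N$, where $N\geq2$.

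	Let $X$ be the range of $P$. The map $x\mapsto P(zx)+\mathbb{C}$ from $X$ to $X/\mathbb{C}$ has a nontrivial kernel, so there is a nonzero $x$ in $X$ for which $P(zx)$ is a constant $c$. In other words, $h\coloneqq zx-c$ lies in the kernel of $P$, while its backward shift $x$ lies in the range. We normalize so that $\|h\|_\infty=1$, which implies that $|c|\leq1$, and choose $\zeta$ on $\T$ with $|h(\zeta)|=1$. Set
	\[\phi(z)\coloneqq\frac{1+\overline{\zeta}z}{2}\qquad\text{and}\qquad g\coloneqq(\zeta-z)x+c(1-\phi^2).\]
	Then $Pg(\zeta)=\zeta x(\zeta)-c=h(\zeta)$. On $\T$ we have
	\[g=(\zeta\overline{z}-1)h+c(\zeta\overline{z}-\phi^2).\]
	With $s\coloneqq|\zeta-z|/2$, we have $|\phi|^2=1-s^2$ and $|1-\phi|=s$. Hence $|g|\leq2s+2-s^2\leq3$ and $|g|\leq6s$, so
	\[|g|\leq3\big(1-|\phi|^N\big)+6s(1-s^2)^{N/2}\leq3\big(1-|\phi|^N\big)+\frac{4}{\sqrt N}.\]
	By the Hahn--Banach theorem, the functional $f\mapsto Pf(\zeta)$ is represented by a measure $\nu$ on $\T$ of total variation at most $\|P\|$. Since $P$ fixes $\phi^N$, we have $\int|\phi|^N\,d|\nu|\geq1$. Consequently,
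	\[1=|Pg(\zeta)|\leq\int|g|\,d|\nu|\leq3\big(\|P\|-1\big)+\frac{4\|P\|}{\sqrt N},\]
	which is \eqref{eq:discbound}.
\end{proof}

For the polydisc, we show that the projections asymptotically preserve the functions of one variable.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
	Suppose that $\pi(H^p(\D^d))=1$. The two perturbations in the proof of Theorem~\ref{thm:main} produce finite rank projections $P_n$ with $\|P_n\|\to1$ that fix $1,z_1,\ldots,z_d$ and whose ranges consist of polynomials.

	The proof of Lemma~\ref{lem:law} applies on $\T^d$, with the exception of the analytic truncation in its last paragraph. The lemma therefore holds for tame analytic sequences that depend only on $z_1$ and the parameter. If $p$ is not an even integer, then the proof gives more: it applies to all analytic sequences that are bounded in $L^p$ when $p>2$, and to all that satisfy \eqref{eq:adm} when $p<2$.

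	Let $f$ be a uniformly bounded analytic sequence that depends only on $z_1$ and the parameter, and fix $2\leq k\leq d$. We write $Pf=b+z_ky$, where $b$ is the average of $Pf$ over $z_k$. Then $y$ is analytic and bounded in $L^p$. If $p<2$, then $b$ and $y$ inherit \eqref{eq:adm} from $Pf$, by Jensen's inequality for the convex function $V$. We claim that
	\begin{equation} \label{eq:y}
		\|y\|_1\to0.
	\end{equation}
	If $p$ is an even integer, then two applications of \eqref{eq:cubic} give
	\[\int|y|^2=\int z_ky\,\overline{Pf}=\int z_kPy\,\overline{Pf}+o(1)=\int z_kPy\,\overline{f}+o(1).\]
	The last integral is zero because $f$ does not depend on $z_k$, so \eqref{eq:y} holds.

	For other $p$, consider any subsequence along which $z_k$, $f$, $y$, $Pf$, and $Py$ converge jointly in law, and denote the limits by the same symbols. The limits are square integrable, and the sequences $y$ and $Py$ are uniformly integrable. We have $\int z_ky\,\phi(b)=0$ for every bounded continuous $\phi$, and hence $\Ex[z_ky\mid b]=0$ in the limit. Applying Lemma~\ref{lem:law} to $z_k$, $f$, and $y$, we get
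	\[\Ex|y|^2=\Ex\big[z_ky\,\overline{Pf}\big]=\Ex\big[z_kPy\,\overline{Pf}\big]=\Ex\big[z_kPy\,\overline{f}\big]=\lim_{n\to\infty}\int z_kPy\,\overline{f}=0,\]
	and \eqref{eq:y} follows again.

	Let $\Lambda$ denote averaging over $z_2,\ldots,z_d$. Summing \eqref{eq:y} over $k$, we find that $\|Pf-\Lambda Pf\|_1\to0$. By truncation, this extends to all tame analytic sequences that depend only on $z_1$ and the parameter. The operators $\Lambda P_n$ on $H^p(\D)$ thus satisfy the conclusion of Lemma~\ref{lem:law}. They are also uniformly bounded, they fix the constants, and their ranges are finite-dimensional spaces of polynomials. These are the only properties of the operators used in the proofs of Lemmas~\ref{lem:fields} and~\ref{lem:core}. Hence $\Lambda Pz_1\sim0$, which is absurd since $\Lambda Pz_1=z_1$.
\end{proof}

\end{document}
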